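# Effective kernels and the quantization of non-symplectic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which maps of phase space can be implemented by unitary operators. Every compactly supported, volume preserving bi-Lipschitz map satisfies Egorov's theorem with remainder $O(h^{1/3})$, while a remainder $o(h^{1/3})$ forces the map to be symplectic. When there is no small parameter, the weighted symbol class attached to the graph of a bi-Lipschitz diffeomorphism $\kappa$ with bounded derivatives contains an invertible operator if and only if $\kappa^*\sigma-\sigma$ has a bounded primitive.

**Résumé.** On cherche quelles transformations de l'espace des phases sont réalisées par des opérateurs unitaires. Toute transformation bilipschitzienne à support compact qui conserve le volume vérifie le théorème d'Egorov avec un reste $O(h^{1/3})$, et un reste $o(h^{1/3})$ n'est possible que si elle est symplectique. Sans petit paramètre, l'obstruction est la classe de $\kappa^*\sigma-\sigma$ modulo les différentielles de formes bornées.

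**Contents**

1. Introduction
2. Local operators
3. Rigidity
4. Splitting off localized states
5. Volume preserving maps
6. Obstruction at a fixed scale
7. Construction at a fixed scale

## 1 Introduction

Our subject is the converse of Egorov's theorem. Let $E=T^*\mathbf R^n$ with its symplectic form $\sigma$, and let $\varphi_X$ be the Gaussian coherent state centered at $X\in E$. J. Sjöstrand [17] associated a symbol space $\widetilde S(m)$ to each order function $m$ on $E\times E^*$, and characterized it by the size of the effective kernel: $a\in\widetilde S(m)$ if and only if

$$(a^w\varphi_Y,\varphi_X)=O(1)\,m\Big(\frac{X+Y}2,\,J^{-1}(Y-X)\Big),\tag{1.1}$$

where $J:E^*\to E$ is the Hamilton map. For any bi-Lipschitz homeomorphism $\kappa$ of $E$, we can choose $m$ so that the weight in (1.1) is $\langle X-\kappa(Y)\rangle^{-N}$. Intersecting over $N$, we get the class $\mathcal F(\kappa)$ of operators $U$ with

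$$|(U\varphi_Y,\varphi_X)|\le C_N\langle X-\kappa(Y)\rangle^{-N}\quad\text{for all }N.\tag{1.2}$$

When $\kappa$ is a canonical transformation, estimates of this kind serve as a definition of Fourier integral operators. See J.-M. Bony [2], D. Tataru [19], and E. Cordero, K. Gröchenig, F. Nicola, L. Rodino [5]; see also A. Boulkhemair [3] for phases of limited regularity and A. Prouff [15] for Egorov's theorem with variable metrics. The estimate (1.2) makes sense without any symplectic assumption, however. Which maps $\kappa$ are then realized by invertible operators?

The semi-classical form of the question is to find how small one can make

$$R(f)=U^*\operatorname{Op}_h(f)\,U-\operatorname{Op}_h(f\circ\kappa)\tag{1.3}$$

with $U$ unitary and independent of $f$. For a compactly supported Hamiltonian diffeomorphism and smooth $f$, Egorov's theorem [8], [20, Ch. 11] gives $R(f)=O(h)$. The usual converse is obtained by taking commutators. It requires $R(f)$ to be $o(h)$, or to be pseudodifferential of lower order, as in the theorem of J.J. Duistermaat and I.M. Singer [7]. At the other extreme, the uniqueness theorems of M. Dadarlat [6] and G. Gong, H. Lin [9] for almost multiplicative maps of $C^*$-algebras indicate that a remainder $o(1)$ detects only measure and topology. These theorems give no rate.

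We show that the transition takes place at $h^{1/3}$. Section 2 sets up a calculus of operators whose kernels decay at a prescribed scale. In Section 3 we prove that if $\kappa$ is bi-Lipschitz and not symplectic, then there are three test functions $f_j$ such that

$$\max_j\|R(f_j)\|\ge c\,h^{1/3}\tag{1.4}$$

for every unitary $U$ and all small $h$ (Theorem 3.2).

In Sections 4 and 5 we prove that this bound is attained. If $\kappa$ is bi-Lipschitz, preserves volume and is the identity outside a compact set, then there are unitary operators $U=U_h$ with

$$\|R(f)\|\le C\,h^{1/3}\operatorname{Lip}(f),\tag{1.5}$$

whose effective kernels are concentrated within $O(h^{1/3})$ of the graph of $\kappa$ (Theorem 5.2). In particular such an operator can send a ball into an arbitrarily thin symplectic cylinder.

The exponent comes from a count. At resolution $\delta$, all states except a fraction $h/\delta^2$ can be given definite positions in $E$, and these can simply be permuted. The remaining states must be moved in $1/\delta$ steps, and each step borrows a comparable fraction of the localized states. There is room for this when $h/\delta^3$ is small.

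In Sections 6 and 7 we return to $h=1$ and to diffeomorphisms with bounded derivatives. We prove that $\mathcal F(\kappa)$ contains an invertible operator if and only if

$$\kappa^*\sigma-\sigma=d\beta\quad\text{for some bounded 1-form }\beta\tag{1.6}$$

(Theorem 6.1). In particular every canonical transformation with bounded derivatives is quantized by a unitary operator satisfying (1.2). No generating function, Hamiltonian isotopy or small parameter is needed. We do not treat this last question for maps that are merely Lipschitz.

To our knowledge, neither the threshold $h^{1/3}$ nor the criterion (1.6) has appeared before. Several of the tools are borrowed:

- Traces of antisymmetrized products go back to J.W. Helton and R. Howe [12].
- The splitting of a band under period doubling is used in physics by B. Swingle and J. McGreevy [18].
- Lemma 5.1 is P. Lax's [14], and the regrouping in (5.4) is the device used in [6] to turn homotopies into stable equivalences.
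- Section 6 uses the Chern character of A. Connes [4] in the form given by A. Kitaev [13, Appendix C], with bounded chains as in J. Block, S. Weinberger [1].
- The deformation in Section 7 follows J. Roe's index theory on open manifolds [16].

## 2 Local operators

We write $X=(x,\xi)$, $\sigma=\sum d\xi_j\wedge dx_j$ and $\{f,g\}=f'_\xi\cdot g'_x-f'_x\cdot g'_\xi$. For $h>0$ put

$$\varphi_X(y)=(\pi h)^{-n/4}e^{-(y-x)^2/2h+i\xi\cdot(y-x/2)/h},\qquad Tu(X)=(2\pi h)^{-n/2}(u,\varphi_X).\tag{2.1}$$

The Bargmann transform $T:L^2(\mathbf R^n)\to L^2(E)$ is an isometry. Let $\mathcal H$ be its range. The projection $P=TT^*$ onto $\mathcal H$ has the kernel $P(X,Y)=(2\pi h)^{-n}(\varphi_Y,\varphi_X)$, of modulus $(2\pi h)^{-n}e^{-|X-Y|^2/4h}$. We use the quantization

$$\operatorname{Op}_h(f)=T^*fT=(2\pi h)^{-n}\int f(X)\,(\,\cdot\,,\varphi_X)\varphi_X\,dX,\tag{2.2}$$

which makes sense for Lipschitz symbols. It agrees with the Weyl quantization for linear $f$, and differs from it by $O(h)$ in norm for $f\in C_b^\infty$. For smooth data, the estimates on $R(f)$ below therefore hold for the Weyl quantization too, with a $C_b^\infty$ seminorm in place of $\operatorname{Lip}(f)$.

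**Definition 2.1.** A *space over $E$* is a Hilbert space $\mathcal L=L^2(\Omega)$ together with a measurable map $p:\Omega\to E$, called the position. A function $f$ on $E$ acts on $\mathcal L$ as multiplication by $f\circ p$. We denote by $\kappa_*\mathcal L$ the same Hilbert space with position $\kappa\circ p$.

An operator $S:\mathcal L_1\to\mathcal L_2$ is *local at scale $\delta$* if for every $N$ and all Borel sets $A,B\subset E$,

$$\|1_AS1_B\|\le C_N\big(1+\operatorname{dist}(A,B)/\delta\big)^{-N}.\tag{2.3}$$

A closed subspace is local if its orthogonal projection is local. We write $\mathcal H_1\sim\mathcal H_2$ if there is a local partial isometry with initial space $\mathcal H_1$ and final space $\mathcal H_2$.

The basic examples are $L^2(E)^r$ and $\ell^2(\Gamma)^r$, where $\Gamma\subset E$ is a lattice. Up to the end of Section 5, the constants $C_N$ are always required to be independent of $h$, $\delta$ and the number of components. We use the following rules freely.

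(a) Adjoints are local, and so is the product of two local operators. For the product, insert $1_C+1_{E\setminus C}$, where $C$ is the neighborhood of $A$ of radius $\operatorname{dist}(A,B)/2$. A direct sum of any number of operators satisfying (2.3) satisfies (2.3) with the same constants.

(b) Locality persists if both spaces are pushed forward by a Lipschitz map, or if the positions are changed by $O(\delta)$.

(c) By Schur's lemma, it suffices to check (2.3) when $A,B$ are cubes $c_\nu=\nu+[0,\delta[^{2n}$, $\nu\in\delta\mathbf Z^{2n}$. Hence tensor products of local operators are local over the product space, and $P$ is local at scale $h^{1/2}$.

**Lemma 2.2.** *If $S$ is local at scale $\delta$ and $f$ is bounded and Lipschitz, then $\|fS-Sf\|\le C\delta\operatorname{Lip}(f)$.*

*Proof.* We may assume that $f$ is real with $\operatorname{Lip}(f)=1$, and replace it by the function equal to $j\delta$ on $A_j=\{j\delta\le f<(j+1)\delta\}$. This changes $f$ by at most $\delta$. Since $\operatorname{dist}(A_j,A_k)\ge(|j-k|-1)\delta$, the block $1_{A_j}(fS-Sf)1_{A_k}$ then has norm $O(\delta\langle j-k\rangle^{-2})$. Apply Schur's lemma. $\square$

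**Proposition 2.3.** *Let $\kappa$ be Lipschitz and $\delta\ge h^{1/2}$. If $\kappa_*\mathcal H\sim\mathcal H$ at scale $\delta$, then there is a unitary operator $U$ on $L^2(\mathbf R^n)$ such that*

$$\|R(f)\|\le C\delta\operatorname{Lip}(f),\qquad |(U\varphi_Y,\varphi_X)|\le C_N\Big\langle\frac{X-\kappa(Y)}\delta\Big\rangle^{-N}.\tag{2.4}$$

*If $h=1$ and $\kappa$ is bi-Lipschitz, then $U\in\mathcal F(\kappa)$ if and only if $TUT^*:\kappa_*L^2(E)\to L^2(E)$ is local at scale $1$.*

*Proof.* Let $V$ be the partial isometry and put $U=T^*VT$. Lemma 2.2 gives $\|fV-V(f\circ\kappa)\|\le C\delta\operatorname{Lip}(f)$. Multiplying by $T^*$ on the left and $T$ on the right, we get the first estimate.

For the second, write $(U\varphi_Y,\varphi_X)=(VT\varphi_Y,T\varphi_X)$ and let $r=|X-\kappa(Y)|$. Up to errors of norm $O(e^{-cr^2/h})$, the function $T\varphi_X$ is supported in $B(X,r/3)$ and $T\varphi_Y$ in $\kappa^{-1}(B(\kappa(Y),r/3))$. Then apply (2.3). This argument also proves one half of the last statement, and Schur's lemma gives the other half. $\square$

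The next lemma is needed only in Sections 6 and 7, where the scale is fixed and no uniformity is required. An operator defined on a local subspace is always extended by zero on its complement.

**Lemma 2.4.** *Let $\delta=1$.*

1. *$S$ is local if and only if $t\mapsto e^{it\cdot p}Se^{-it\cdot p}$ is $C^\infty$ in norm. A local operator is a norm limit of operators $S'$ of finite range, meaning that $1_AS'1_B=0$ when $\operatorname{dist}(A,B)$ is large enough.*
2. *If a local operator $S$ is bounded from below on a local subspace $\mathcal H_1$, then $S\mathcal H_1\sim\mathcal H_1$.*
3. *A local surjection between local subspaces has a local right inverse and a local kernel.*
4. *Two local subspaces whose projections differ by less than $1$ in norm are equivalent.*

*Proof.* The bands $\sum_\mu1_{c_{\mu+\nu}}S1_{c_\mu}$ are the Fourier coefficients of the periodic function $e^{it\cdot[p]}Se^{-it\cdot[p]}$, where $[p]$ is the integer part of $p$. Since $p-[p]$ is bounded, (c) gives 1.

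It follows that local operators are stable under inversion and under the holomorphic functional calculus. Let $\Pi_j$ denote the projection onto $\mathcal H_j$. For 2, use $S\Pi_1(\Pi_1S^*S\Pi_1+1-\Pi_1)^{-1/2}$. For 3, if $S:\mathcal H_1\to\mathcal H_2$ is onto, use the right inverse $S^*(SS^*+1-\Pi_2)^{-1}$. For 4, apply 2 with $S=\Pi_2$. $\square$

## 3 Rigidity

Let $\kappa$ be a bi-Lipschitz homeomorphism of $E$. We call it symplectic if $\kappa'(X)$ is symplectic for almost every $X$. Put

$$\tau(A_0,A_1,A_2)=\operatorname{tr}\big(A_0[A_1,A_2]\big),\qquad I(f_0,f_1,f_2)=\int f_0\{f_1,f_2\}\,dX.$$

The form $\tau$ is invariant under cyclic permutations and under simultaneous unitary conjugation.

**Lemma 3.1.** *Let $f,g,f_j$ be Lipschitz functions with compact support. As $h\to0$,*

$$\big\|[\operatorname{Op}_hf,\operatorname{Op}_hg]\big\|=O(h),\tag{3.1}$$

$$i(2\pi)^nh^{n-1}\,\tau(\operatorname{Op}_hf_0,\operatorname{Op}_hf_1,\operatorname{Op}_hf_2)\to I(f_0,f_1,f_2).\tag{3.2}$$

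*Moreover, uniformly with respect to the unitary operator $U$ in (1.3),*

$$\|R(f)\|_{\rm tr}\le Ch^{-n}\|R(f)\|+O(h^\infty).\tag{3.3}$$

*Proof.* We have $\operatorname{Op}_h(fg)-\operatorname{Op}_h(f)\operatorname{Op}_h(g)=T^*f(1-P)gT$. By Lemma 2.2, $(1-P)gT=[g,P]T$ is $O(h^{1/2})$, and so is $T^*f(1-P)$. This gives (3.1).

By (2.2), the trace in (3.2) equals

$$(2\pi h)^{-n}\int f_0(X)\big([\operatorname{Op}_hf_1,\operatorname{Op}_hf_2]\varphi_X,\varphi_X\big)\,dX.$$

The commutator is unchanged if we subtract the constants $f_j(X)$. After a translation and a dilation, the scalar product becomes $h\,([\operatorname{Op}_1g_1,\operatorname{Op}_1g_2]\varphi_0,\varphi_0)$, where now $\varphi_0$ is taken with $h=1$ and

$$g_j(v)=h^{-1/2}\big(f_j(X+h^{1/2}v)-f_j(X)\big).$$

This expression is $h$ times the integral of $g_1(v)g_2(v')$ against a fixed kernel with Gaussian decay. We have $|g_j(v)|\le C|v|$, and $g_j(v)\to df_j(X)v$ for almost every $X$ by Rademacher's theorem. For linear symbols the commutator is $\frac1i\{g_1,g_2\}$. Dominated convergence gives (3.2).

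Let $\Pi$ be the projection onto the Hermite functions of degree $\le C_0/h$. It has rank $O(h^{-n})$. In the state $\varphi_X$ the degree has a Poisson distribution with mean $|X|^2/2h$. So if $C_0$ is large, $\|(1-\Pi)\varphi_X\|=O(h^\infty)$ uniformly on the supports of $f$ and $f\circ\kappa$. By (2.2), $R(f)$ differs from $U^*\Pi\operatorname{Op}_h(f)U-\Pi\operatorname{Op}_h(f\circ\kappa)$ by $O(h^\infty)$ in trace norm. The latter operator has rank $O(h^{-n})$, and (3.3) follows. $\square$

**Theorem 3.2.** *Let $\kappa$ be a bi-Lipschitz homeomorphism of $E$.*

1. *If $\kappa$ does not preserve Lebesgue measure, there are $f\in C_0^\infty(E)$ and $c>0$ such that $\|R(f)\|\ge c$ for all small $h$ and all unitary $U$.*
2. *If $\kappa$ is not symplectic, there are $f_0,f_1,f_2\in C_0^\infty(E)$ and $c>0$ such that $\max_j\|R(f_j)\|\ge ch^{1/3}$ for all small $h$ and all unitary $U$.*

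*Proof.* Since $(2\pi h)^n\operatorname{tr}R(f)=\int(f-f\circ\kappa)\,dX$, the first statement follows from (3.3).

For the second, we may now assume that $\kappa$ preserves the measure. Then

$$\Delta:=I(f_0\circ\kappa,f_1\circ\kappa,f_2\circ\kappa)-I(f_0,f_1,f_2)=\int(f_0\circ\kappa)\big(\{f_1\circ\kappa,f_2\circ\kappa\}-\{f_1,f_2\}\circ\kappa\big)\,dX.$$

As $\kappa$ is not symplectic, we can choose the $f_j$ so that $\Delta\ne0$. Put

$$A_j=U^*\operatorname{Op}_h(f_j)U,\quad B_j=\operatorname{Op}_h(f_j\circ\kappa),\quad R_j=A_j-B_j,\quad \epsilon=\max_j\|R_j\|,$$

and $C_j(t)=B_j+tR_j$ for $0\le t\le1$. The commutator of $C_j(t)$ and $C_k(t)$ is a quadratic polynomial in $t$ with leading coefficient $[R_j,R_k]$, so

$$[C_j,C_k]=(1-t)[B_j,B_k]+t[A_j,A_k]-t(1-t)[R_j,R_k].\tag{3.4}$$

By (3.1), its norm is $O(h+\epsilon^2)$. By cyclicity,

$$\frac d{dt}\tau(C_0,C_1,C_2)=\operatorname{tr}\big(R_0[C_1,C_2]+R_1[C_2,C_0]+R_2[C_0,C_1]\big).$$

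Using (3.3) and integrating in $t$, we get

$$|\tau(A_0,A_1,A_2)-\tau(B_0,B_1,B_2)|\le Ch^{-n}\epsilon(h+\epsilon^2)+O(h^\infty).$$

The first trace is independent of $U$. Multiplying by $h^{n-1}$ and applying (3.2) to both traces, we obtain

$$|\Delta|\le C\big(\epsilon+\epsilon^3/h\big)+o(1),$$

uniformly in $U$. Hence $\epsilon\ge ch^{1/3}$ for small $h$. $\square$

## 4 Splitting off localized states

The Balian–Low phenomenon prevents us from identifying $\mathcal H$ with $\ell^2$ of a lattice by a local operator. At scale $\delta$, we shall see that it suffices to leave out a fraction $O(h/\delta^2)$ of the states.

**Proposition 4.1.** *Let $\ell\ge1$ be an integer, $\delta=2^\ell(2\pi h)^{1/2}$ and $\Gamma=\delta\mathbf Z^{2n}$. Then at scale $\delta$, uniformly in $h$ and $\ell$,*

$$\mathcal H\sim\mathcal Q\oplus\mathcal T,\qquad \mathcal T=\ell^2(\Gamma)^{m_0},\tag{4.1}$$

*where $\mathcal Q$ is a local subspace of $\mathcal K=\ell^2(\Gamma)^{m_1}$ and*

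$$m_0=(4^\ell-1)^n,\qquad m_1\le C_14^{-\ell}m_0.\tag{4.2}$$

*The constant $C_1$ depends only on $n$.*

*Proof.* After a dilation we may assume that $2\pi h=1$. We first take $n=1$.

The Zak transform $Zu(\theta)=\sum_ku(\theta_1+k)e^{-2\pi ik\theta_2}$ is unitary from $L^2(\mathbf R)$ onto $L^2([0,1]^2)$. It maps $\mathcal S(\mathbf R)$ onto the smooth functions that are $1$-periodic in $\theta_2$ and are multiplied by $e^{2\pi i\theta_2}$ under $\theta_1\mapsto\theta_1+1$ (see [10, Ch. 8]). For $\nu\in\mathbf Z^2$ and $g_\nu(y)=e^{2\pi i\nu_2y}g(y-\nu_1)$, we have $Zg_\nu=e^{2\pi i(\nu_2\theta_1-\nu_1\theta_2)}Zg$.

Take finitely many such smooth functions without a common zero and normalize them. We get $g^1,\dots,g^M\in\mathcal S$ with $\sum|Zg^i|^2=1$. The numbers $(u,g^i_\nu)$ are the Fourier coefficients of $Zu\,\overline{Zg^i}$. Hence $Tu\mapsto((u,g^i_\nu))_{i,\nu}$ is an isometry from $\mathcal H$ into $\ell^2(\mathbf Z^2)^M$. Its range $\mathcal Q_0$ consists of the sequences whose Fourier series is a section of a fixed smooth line bundle $\Lambda\subset\mathbf T^2\times\mathbf C^M$. Since $(\varphi_X,g^i_\nu)=O(\langle X-\nu\rangle^{-N})$ for all $N$, we have $\mathcal H\sim\mathcal Q_0$ at scale $1$.

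Let $\mathcal Q_j\subset\ell^2(2^j\mathbf Z^2)^M$ be the dilate of $\mathcal Q_0$ by the factor $2^j$. We claim that

$$\mathcal Q_0\sim\mathcal Q_1\oplus\ell^2(2\mathbf Z^2)^3.\tag{4.3}$$

Group the lattice points four by four, so that $\ell^2(\mathbf Z^2)^M=\ell^2(2\mathbf Z^2)^{4M}$. This changes the positions by a bounded amount. In terms of Fourier series,

$$\widehat u(\theta)=\sum_{e\in\{0,1\}^2}e^{2\pi ie\cdot\theta}\,\widehat u_e(2\theta).$$

Thus $\mathcal Q_0$ becomes the space of sections of a smooth subbundle of $\mathbf T^2\times\mathbf C^{4M}$, isomorphic to the bundle $\Lambda'$ with fibers $\Lambda'_{\theta'}=\bigoplus_{2\theta=\theta'}\Lambda_\theta$.

A connection on $\Lambda$ induces one on $\Lambda'$, and the trace of its curvature is the sum of the curvatures on the four sheets. So $\Lambda'$ has rank $4$ and the same degree as $\Lambda$. Complex vector bundles on a closed oriented surface are classified by rank and degree. There is therefore a smooth unitary isomorphism $\Lambda'\to\Lambda\oplus\mathbf C^3$. Its Fourier coefficients decay rapidly, which proves (4.3).

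By dilation, $\mathcal Q_{j-1}\sim\mathcal Q_j\oplus\ell^2(2^j\mathbf Z^2)^3$ at scale $2^j$, with constants independent of $j$. Let $W_j$ be the corresponding partial isometry, extended by the identity on the summands split off at earlier steps. Let $W_0$ be the equivalence $\mathcal H\sim\mathcal Q_0$. Then $W=W_\ell\cdots W_0$ maps $\mathcal H$ isometrically onto

$$\mathcal Q_\ell\oplus\bigoplus_{j=1}^\ell\ell^2(2^j\mathbf Z^2)^3.\tag{4.4}$$

We check that $W$ is local at scale $2^\ell$, uniformly in $\ell$. Let $r=\operatorname{dist}(A,B)\ge2^\ell$ and $r_j=\frac14r\,2^{(j-\ell)/2}$, so that $\sum_{j=0}^\ell r_j<r$. Put $B_{-1}=B$, and let $B_j$ be the $r_j$-neighborhood of $B_{j-1}$. Then $A\cap B_\ell=\emptyset$. Since $\|W_j\|\le1$, we get for $N\ge1$

$$\|1_AW1_B\|\le\sum_{j=0}^\ell\|(1-1_{B_j})W_j1_{B_{j-1}}\|\le C_N\sum_{j=0}^\ell(2^{-j}r_j)^{-N}\le C_N'(2^{-\ell}r)^{-N}.$$

Over each cell of $2^\ell\mathbf Z^2$, the sum in (4.4) has $3\sum_{j=1}^\ell4^{\ell-j}=4^\ell-1$ basis vectors. Moving their positions to the corner of the cell, we obtain

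$$\mathcal H\sim\mathcal Q_\ell\oplus\ell^2(2^\ell\mathbf Z^2)^{4^\ell-1}.$$

For general $n$, the space $\mathcal H$ is the tensor product of $n$ such spaces. Expand the product, and let $\mathcal Q$ be the sum of the terms with at least one factor $\mathcal Q_\ell$. We get (4.1) with $m_1=(M+4^\ell-1)^n-(4^\ell-1)^n$, which satisfies (4.2). $\square$

## 5 Volume preserving maps

We assume in this section that $\kappa=\kappa_1$, where $\kappa_t$, $0\le t\le1$, are homeomorphisms of $E$ preserving Lebesgue measure, with

$$\kappa_0=\mathrm{id},\qquad|\kappa_t(X)-\kappa_s(Y)|\le L\big(|X-Y|+|t-s|\big).\tag{5.1}$$

The flow of a bounded, Lipschitz, divergence free vector field has this form.

So does every volume preserving bi-Lipschitz map that is the identity outside a ball $B(0,r)$. Indeed, write $\kappa=\mathrm{id}+w$ and use Alexander's isotopy $\kappa_t(X)=X+tw(X/t)$. These maps preserve the measure and have the same Lipschitz constant as $\kappa$. Moreover $|\partial_t\kappa_t|\le\sup|w|+r\operatorname{Lip}(w)$.

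**Lemma 5.1.** *Let $\Gamma=\delta\mathbf Z^{2n}$. For each $t$ there is a bijection $b:\Gamma\to\Gamma$ with $|b(\nu)-\kappa_t(\nu)|\le C\delta$, where $C$ depends only on $n$ and $L$.*

*Proof.* Join $\nu$ to $\mu$ when $\kappa_t(c_\nu)$ meets $c_\mu$. This bipartite graph is locally finite. Comparing volumes, we see that any $k$ vertices on either side have at least $k$ neighbors. Hall's theorem gives an injection along edges in each direction. The Cantor–Bernstein argument then gives a bijection along edges. $\square$

Let $0<h\le1$. In Proposition 4.1, take the smallest $\ell\ge1$ for which

$$4^\ell\ge2C_1\quad\text{and}\quad\delta^3\ge4\pi C_1h.$$

Then $\delta\le Ch^{1/3}$. Let $K$ be the smallest integer $\ge1/\delta$. Since $4^\ell\delta=\delta^3/(2\pi h)$, we have $C_1K\le C_1+C_1/\delta\le4^\ell$. By (4.2),

$$Km_1\le m_0.\tag{5.2}$$

For $0\le j\le K$, let $b_j$ be the bijection of Lemma 5.1 for $t=j/K$, with $b_0=\mathrm{id}$. Let $B_j$ be the corresponding permutation operator, acting on each copy of $\ell^2(\Gamma)$. It is unitary, and local at scale $\delta$ as an operator from $(\kappa_{j/K})_*\ell^2(\Gamma)$ to $\ell^2(\Gamma)$. By rules (a) and (b), $\mathcal Q^j:=B_j\mathcal Q$ is a local subspace of $\mathcal K$.

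By (5.1), the permutation $b_jb_{j-1}^{-1}$ moves each point by $O(\delta)$. Let $\mathcal Q^j_\perp$ be the orthogonal complement of $\mathcal Q^j$ in $\mathcal K$. Uniformly in $j$, we then have

$$\mathcal Q^{j-1}\sim\mathcal Q^j,\qquad\mathcal K\sim\mathcal Q^j\oplus\mathcal Q^j_\perp.\tag{5.3}$$

Composing the first equivalences one after another would accumulate an error $K\delta\approx1$. We perform them simultaneously instead:

$$\begin{aligned}\mathcal Q^0\oplus\mathcal K^K&\sim\mathcal Q^0\oplus\bigoplus_{j=1}^K\big(\mathcal Q^j\oplus\mathcal Q^j_\perp\big)=\bigoplus_{j=1}^K\big(\mathcal Q^{j-1}\oplus\mathcal Q^j_\perp\big)\oplus\mathcal Q^K\\&\sim\bigoplus_{j=1}^K\big(\mathcal Q^j\oplus\mathcal Q^j_\perp\big)\oplus\mathcal Q^K\sim\mathcal K^K\oplus\mathcal Q^K.\end{aligned}\tag{5.4}$$

Here $\mathcal K^K$ is the direct sum of $K$ copies of $\mathcal K$. Only three equivalences are composed in (5.4), and each is a direct sum of equivalences from (5.3) and identities. By rule (a), the result is local at scale $\delta$ with constants independent of $K$.

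By (5.2), $\mathcal T$ is the direct sum of $\mathcal K^K$ and further copies of $\ell^2(\Gamma)$. Hence $\mathcal Q\oplus\mathcal T\sim\mathcal Q^K\oplus\mathcal T$. On the other hand, $B_K$ gives $\kappa_*(\mathcal Q\oplus\mathcal T)\sim\mathcal Q^K\oplus\mathcal T$. Using (4.1) and its push-forward by $\kappa$, we conclude that

$$\kappa_*\mathcal H\sim\kappa_*(\mathcal Q\oplus\mathcal T)\sim\mathcal Q^K\oplus\mathcal T\sim\mathcal Q\oplus\mathcal T\sim\mathcal H$$

at scale $\delta\le Ch^{1/3}$. With Proposition 2.3, this proves the following result.

**Theorem 5.2.** *Let $\kappa$ be as in (5.1), for instance a volume preserving bi-Lipschitz map equal to the identity outside a compact set. For $0<h\le1$ there are unitary operators $U_h$ on $L^2(\mathbf R^n)$ such that, for all bounded Lipschitz functions $f$ and all $N$,*

$$\|U_h^*\operatorname{Op}_h(f)U_h-\operatorname{Op}_h(f\circ\kappa)\|\le Ch^{1/3}\operatorname{Lip}(f),\tag{5.5}$$

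$$|(U_h\varphi_Y,\varphi_X)|\le C_N\big\langle h^{-1/3}(X-\kappa(Y))\big\rangle^{-N}.\tag{5.6}$$

*The constants depend only on $n$, $L$ and $N$.*

Together with Theorem 3.2, this determines the exact order of the best remainder.

**Corollary 5.3.** *Let $\kappa$ be a bi-Lipschitz homeomorphism equal to the identity outside a compact set. Put*

$$\epsilon_h(\kappa)=\inf_{U\ \mathrm{unitary}}\ \sup\{\|R(f)\|;\ f\text{ bounded},\ \operatorname{Lip}(f)\le1\}.$$

*As $h\to0$, we have $\epsilon_h(\kappa)\asymp1$ if $\kappa$ does not preserve volume, and $\epsilon_h(\kappa)\asymp h^{1/3}$ if $\kappa$ preserves volume but is not symplectic.*

The upper bound in the first case is obtained with $U=1$.

**Example 5.4.** Let $n\ge2$ and

$$v=-x_1\partial_{x_1}-\xi_1\partial_{\xi_1}+x_2\partial_{x_2}+\xi_2\partial_{\xi_2}.$$

Write $\iota_vdX=d\lambda$ and cut off $\lambda$ outside a large ball. We get a compactly supported divergence free field whose flow at a given time $t>0$ sends the unit ball into the cylinder $x_1^2+\xi_1^2\le e^{-2t}$. By Gromov's theorem [11], no symplectic diffeomorphism does this. Nevertheless $U_h$ satisfies (5.5). By (2.3), it carries every normalized family microlocalized in the ball, modulo $O(h^\infty)$, to one microlocalized in the cylinder.

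## 6 Obstruction at a fixed scale

From now on $h=1$, "local" means local at scale $1$, and constants may depend on all the data. We call a diffeomorphism $\kappa$ of $E$ *tame* if $\kappa^{-1}$ is Lipschitz and all derivatives of $\kappa$ of order $\ge1$ are bounded. It is not required to be symplectic.

**Theorem 6.1.** *For a tame diffeomorphism $\kappa$, the following are equivalent.*

1. *$\mathcal F(\kappa)$ contains an operator that is invertible on $L^2(\mathbf R^n)$.*
2. *$\mathcal F(\kappa)$ contains a unitary operator.*
3. *$\kappa^*\sigma-\sigma=d\beta$ for some bounded $1$-form $\beta$.*

By Proposition 2.3 and Lemma 2.4, conditions 1 and 2 are both equivalent to $\kappa_*\mathcal H\sim\mathcal H$. We prove here that 2 implies 3. The converse is proved in Section 7.

The regularity of $\beta$ is immaterial. Fix an even $\rho\in C_0^\infty(E)$ with integral $1$. If $B$ is a closed $2$-form with $C_b^\infty$ coefficients, Cartan's formula gives

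$$B-\rho*B=d\int\!\!\int_0^1\rho(v)\,\iota_vB(\,\cdot-sv)\,ds\,dv.\tag{6.1}$$

So if $B$ or $\rho*B$ has an $L^\infty$ primitive, then $B$ has a primitive in $C_b^\infty$.

Let $U\in\mathcal F(\kappa)$ be unitary and $V=TUT^*$. Write $L^2(E)\oplus\kappa_*L^2(E)=L^2(\Omega)$, where $\Omega$ consists of two copies of $E$. Call a kernel $A(\omega,\omega')$ *rapid* if it is $O(\langle p(\omega)-p(\omega')\rangle^{-N})$ for all $N$. The rapid kernels form an algebra, which contains the smooth path of projections

$$P_t=\begin{pmatrix}\cos^2t\;P&\cos t\sin t\;V\\ \cos t\sin t\;V^*&\sin^2t\;P\end{pmatrix},\qquad0\le t\le\frac\pi2.$$

By a *$q$-cochain* we mean a continuous alternating function $\phi(X_0,\dots,X_q)$ that is $O(r^C)$ and vanishes for $|X_0|\ge Cr$, for some $C$. Here and below $r=1+\max|X_i-X_j|$. Its coboundary is

$$b\phi=\sum_{i=0}^{q+1}(-1)^i\phi(X_0,\dots,\widehat{X_i},\dots,X_{q+1}).$$

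For rapid kernels $A_0,\dots,A_q$, we have an absolutely convergent integral

$$\phi(A_0,\dots,A_q)=\int\phi\big(p(\omega_0),\dots,p(\omega_q)\big)A_0(\omega_0,\omega_1)\cdots A_q(\omega_q,\omega_0)\,d\omega_0\cdots d\omega_q.$$

A cyclic permutation of the $A_i$ multiplies it by $(-1)^q$.

Let $q$ be even, let $H$ be rapid and let $\Pi$ be a rapid projection. For a $q$-cochain $\phi$ and a $(q-1)$-cochain $\psi$, we claim that

$$(b\phi)(H,\Pi,\dots,\Pi)=\phi([\Pi,H],\Pi,\dots,\Pi),\qquad(b\psi)(\Pi,\dots,\Pi)=0.\tag{6.2}$$

Indeed, when a variable is omitted from the cochain, integrating in that variable composes two neighboring kernels. In the first identity, the terms $i=0$ and $i=1$ give $\Pi H$ and $-H\Pi$. The other $q$ terms are equal up to alternating signs and cancel. In the second identity, each term is $\pm\psi(\Pi,\dots,\Pi)$, which vanishes by cyclicity.

With $H_t=[P_t,\dot P_t]$ we have $[P_t,H_t]=\dot P_t$. Therefore

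$$\frac d{dt}\phi(P_t,\dots,P_t)=(q+1)(b\phi)(H_t,P_t,\dots,P_t).\tag{6.3}$$

Let $\eta$ be a smooth $q$-form with compact support. Let $\overline\eta(X_0,\dots,X_q)$ be its integral over the oriented affine simplex with these vertices. By Stokes' formula, $b\overline\eta=\overline{d\eta}$. Put

$$[d\eta]=\int\sup_{|Y-X|\le1}|d\eta(Y)|\,dX.$$

Suppose that a cochain is obtained by integrating $d\eta$ over chains of mass $O(r^C)$ lying within $O(r)$ of $X_0$ or of $\kappa(X_0)$. Then its pairing with rapid kernels is $O([d\eta])$. To see this, decompose dyadically in $r$, bound the product of the kernels by $C_Nr^{-N}$, and use

$$\int\sup_{B(X,Cr)}|d\eta|\,dX=O(r^{2n})[d\eta].$$

Applying this to (6.3) and integrating in $t$, we get

$$\overline\eta(P,\dots,P)-(\overline\eta\circ\kappa)(P,\dots,P)=O([d\eta]).\tag{6.4}$$

Both pairings are now taken on $L^2(E)$, and $\overline\eta\circ\kappa=\overline\eta(\kappa(X_0),\dots,\kappa(X_q))$.

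Next we compare $\overline\eta\circ\kappa$ with $\overline{\kappa^*\eta}$. They are equal if $q=0$. Otherwise, apply Stokes' formula to the prism

$$(s,\lambda)\mapsto(1-s)\,\kappa\Big(\sum\lambda_iX_i\Big)+s\sum\lambda_i\kappa(X_i),$$

where $0\le s\le1$ and $\lambda$ runs over the standard simplex. It shows that $\overline\eta\circ\kappa-\overline{\kappa^*\eta}$ is the integral of $d\eta$ over the prism, plus a coboundary $b\psi$. Up to sign, $\psi$ is the integral of $\eta$ over the corresponding prism with $q$ vertices. By (6.2) and (6.4),

$$\overline\eta(P,\dots,P)-\overline{\kappa^*\eta}(P,\dots,P)=O([d\eta]).\tag{6.5}$$

**Lemma 6.2.** *For $q=2k\le2n$ we have $\overline\eta(P,\dots,P)=c_{n,k}\int\eta\wedge\sigma^{n-k}$, with $c_{n,k}\ne0$.*

*Proof.* The product $P(X_0,X_1)\cdots P(X_q,X_0)$ is invariant under simultaneous translation of the $X_i$, since the phase factors cancel around the loop. Put $X_i=X_0+v_i$ and integrate first in $X_0$. We get

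$$\overline\eta(P,\dots,P)=\frac1{q!}\int\eta_0(v_1,\dots,v_q)\,P(0,v_1)\cdots P(v_q,0)\,dv,$$

where $\eta_0=\int\eta(X)\,dX$ is a constant form. If $\eta_0=l_1\wedge\dots\wedge l_q$ with $l_i\in E^*$, the integral equals

$$(2\pi)^{-n}\sum_s\operatorname{sgn}(s)\big(\operatorname{Op}_1(l_{s(1)})\cdots\operatorname{Op}_1(l_{s(q)})\varphi_0,\varphi_0\big),$$

the sum being over all permutations. In this sum, each of the $k$ consecutive pairs of factors can be replaced by half its commutator, which is a scalar. The result is a nonzero constant times the Pfaffian of $(\{l_i,l_j\})$. That Pfaffian is a nonzero constant times $\eta_0\wedge\sigma^{n-k}/\sigma^n$. $\square$

Take first $k=n$. Then $d\eta=0$, and (6.5) gives $\int\kappa^*\eta=\int\eta$. So $\kappa$ preserves the orientation.

Now take $k=n-1$ and put $B=(\kappa^{-1})^*\sigma-\sigma$. After a change of variables, (6.5) becomes $\int\eta\wedge B=O([d\eta])$. Replacing $\eta$ by $\rho*\eta$, we obtain

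$$\Big|\int\eta\wedge(\rho*B)\Big|\le C\|d\eta\|_{L^1}.$$

By the Hahn–Banach theorem, $\rho*B$ has an $L^\infty$ primitive. By (6.1), $B$ has a primitive in $C_b^\infty$. Pulling it back by $\kappa$, we get condition 3.

## 7 Construction at a fixed scale

Assume condition 3 of Theorem 6.1, with $\beta\in C_b^\infty$. Then $\kappa^*\sigma^n-\sigma^n$ also has a bounded primitive. By Stokes' formula, the mean of $\det\kappa'$ over large balls tends to $1$, so $\det\kappa'>0$.

We first obtain the required equivalence after adding a lattice space to both sides. Then we remove that space.

**Lemma 7.1.** *There is a space $\mathcal D=\ell^2(\varepsilon\mathbf Z^{2n})^{r_0}$ such that $\mathcal H\oplus\mathcal D\sim(\kappa^{-1})_*\mathcal H\oplus\mathcal D$.*

*Proof.* Let $\alpha=\frac12(\xi\cdot dx-x\cdot d\xi)$, so that $d\alpha=\sigma$, and put $\nabla=d-i\alpha$. The space $\mathcal H$ consists of the $L^2$ functions $e^{-|X|^2/4}F(x-i\xi)$ with $F$ entire. It is thus the joint kernel of the operators $a_j=2^{-1/2}(\nabla_{x_j}-i\nabla_{\xi_j})$, which satisfy $[a_j,a_k^*]=\delta_{jk}$.

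Let $\Sigma^+\oplus\Sigma^-$ be the exterior algebra of $\mathbf C^n$, graded by parity, and let $e_j$ denote exterior multiplication by the $j$th basis vector. The Dirac operator

$$\sqrt2\sum_j(a_je_j+a_j^*e_j^*)=\gamma\big(\tfrac1i\nabla\big)$$

has square $2\sum_j(a_j^*a_j+e_je_j^*)$. Here $\gamma$ is the Clifford multiplication, $\gamma(\Xi)^2=|\Xi|^2$. Let $H^1=\{u\in L^2;\ \nabla u\in L^2\}$. By the formula for the square, the restriction

$$D:H^1(E;\Sigma^+)\to L^2(E;\Sigma^-)$$

of the Dirac operator is onto, and its kernel is $\mathcal H$, placed in degree $0$.

We regard $H^1$ as the subspace $\{(u,\nabla u)\}$ of a sum of copies of $L^2(E)$. Multiplication by $e^{it\cdot X}$ carries it to $\{(u,(\nabla-it)u)\}$, whose projection depends smoothly on $t$. So $H^1$ is a local subspace, by Lemma 2.4. A first order operator in $\nabla$ with bounded coefficients is the restriction of a multiplication operator to this subspace, and is therefore local.

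We have $\kappa^*\alpha-\alpha=\beta+d\phi$ for a smooth real function $\phi$. Write ${}^t\kappa'^{-1}=OA$, with $O\in SO(2n)$ and $A$ positive definite. Both factors are in $C_b^\infty$, and $A\ge c>0$. Since $E$ is simply connected, $O$ lifts to a $C_b^\infty$ map $\widetilde O:E\to\operatorname{Spin}(2n)$. The lift preserves $\Sigma^\pm$, and $\gamma(O\Xi)=\widetilde O\gamma(\Xi)\widetilde O^{-1}$.

Put $Gu=e^{-i\phi}\widetilde O^{-1}(u\circ\kappa)$. This is an automorphism of $L^2$ and of $H^1$, and it is local from $(\kappa^{-1})_*L^2$ to $L^2$. By the chain rule,

$$D_1:=GDG^{-1}=\gamma\big(\tfrac1iA\nabla\big)+Z,\qquad Z\in C_b^\infty.$$

The boundedness of $\beta$ is what makes $Z$ bounded. The operator $D_1$ is onto, with kernel $G\mathcal H$.

The operators $D_t=(1-t)D+tD_1$, $0\le t\le1$, have the principal symbols $\gamma((1-t+tA)\Xi)$ and are uniformly elliptic. The commutators $[\nabla_j,\nabla_k]$ are constants. Integration by parts therefore gives

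$$\|\nabla v\|\le C(\|D_tv\|+\|v\|),$$

and the same estimate for the formal adjoint $D_t^*$. By cutting off and local elliptic regularity, $D_t$ is a closed operator in $L^2$ with domain $H^1$, and its adjoint also has domain $H^1$.

Let $\mathcal D=\ell^2(\varepsilon\mathbf Z^{2n};\Sigma^-)$. Define an isometry $Y:\mathcal D\to L^2(E;\Sigma^-)$ by setting $Yw=\varepsilon^{-n}e^{i\alpha(\nu)\cdot X}w(\nu)$ on the cube of side $\varepsilon$ with corner $\nu$. On that cube $\nabla=d-i\alpha(\nu)+O(\varepsilon)$. Poincaré's inequality gives

$$\|v-YY^*v\|\le C\varepsilon(\|\nabla v\|+\|v\|).$$

If $\varepsilon$ is small enough, it follows that $\|v\|\le2\|Y^*v\|+\|D_t^*v\|$ for all $t$ and all $v\in H^1$. Hence

$$S_t:H^1\oplus\mathcal D\to L^2,\qquad S_t(u,w)=D_tu+Yw,$$

is a norm continuous family of local surjections. The kernels $\mathcal N_t$ are local subspaces, and their projections $1-S_t^*(S_tS_t^*)^{-1}S_t$ are norm continuous in $t$. Lemma 2.4 gives $\mathcal N_0\sim\mathcal N_1$.

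For $t=0$ and $t=1$, the operator $D_t$ has a local right inverse $R_t$. The map $(u,w)\mapsto(u-R_tYw,w)$ is a local isomorphism from $\ker D_t\oplus\mathcal D$ onto $\mathcal N_t$. Also, the inclusion $H^1\subset L^2$ is local and is bounded from below on $\ker D_t$. By Lemma 2.4 again,

$$\mathcal N_0\sim\mathcal H\oplus\mathcal D,\qquad\mathcal N_1\sim G\mathcal H\oplus\mathcal D\sim(\kappa^{-1})_*\mathcal H\oplus\mathcal D.\qquad\square$$

**Lemma 7.2.** *Let $\chi$ be a bi-Lipschitz homeomorphism of $E$ and $\mathcal D=\ell^2(\varepsilon\mathbf Z^{2n})^{r_0}$. If $\mathcal H\oplus\mathcal D\sim\chi_*\mathcal H\oplus\mathcal D$, then $\mathcal H\sim\chi_*\mathcal H$.*

*Proof.* Use Proposition 4.1. If $c$ is a cube of side $\lambda\ge\delta$, then $\chi^{-1}(c)$ contains at most $C_\chi(\lambda/\delta)^{2n}$ points of $\Gamma$, with $C_\chi$ independent of $\delta$. Fix $\ell$ so large that $C_\chi m_1\le m_0/2$.

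Put $\mathcal A=\mathcal T\oplus\mathcal D$ and $\mathcal A'=\chi_*\mathcal T\oplus\mathcal D$. By assumption, there is a local unitary map

$$V:\mathcal Q\oplus\mathcal A\to\chi_*\mathcal Q\oplus\mathcal A'\subset\chi_*\mathcal K\oplus\mathcal A'.$$

Choose $V':\mathcal A\to\chi_*\mathcal K\oplus\mathcal A'$ of finite range $r$, with $\|V|_{\mathcal A}-V'\|\le1/10$. In particular $V'$ is injective.

Partition $E$ into cubes $c$ of side $\lambda$, a large multiple of $\delta$. Let $c^\circ$ be the set of points of $c$ at distance $>r$ from its complement. Then $V'$ maps $1_{c^\circ}\mathcal A$ into $1_c(\chi_*\mathcal K\oplus\mathcal A')$. Uniformly in $c$,

$$\dim1_{c^\circ}\mathcal A\ge m_0(\lambda/\delta)^{2n}+\dim1_c\mathcal D-O(\lambda^{2n-1}),\qquad\dim1_c\chi_*\mathcal K\le\tfrac12m_0(\lambda/\delta)^{2n}.$$

So if $\lambda$ is large enough, there is a subspace $F_c\subset1_{c^\circ}\mathcal A$ such that

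$$\dim F_c=\dim1_c\mathcal D,\qquad F'_c:=V'F_c\subset1_c\mathcal A'.$$

Let $F=\bigoplus F_c$ and $F'=\bigoplus F_c'=V'F$. These subspaces are local, since their projections are block diagonal.

The subspaces $VF$ and $F'$ both lie in $\chi_*\mathcal Q\oplus\mathcal A'$. Every unit vector in one of them is within $1/9$ of the other, so their projections differ by at most $1/9$ in norm. By Lemma 2.4, their orthogonal complements in $\chi_*\mathcal Q\oplus\mathcal A'$ are equivalent. Composing with $V$, we get

$$\mathcal Q\oplus(\mathcal A\ominus F)\sim\chi_*\mathcal Q\oplus(\mathcal A'\ominus F').$$

Over each cube $c$, the space $\mathcal A\ominus F$ has the same dimension as $\mathcal T$, and $\mathcal A'\ominus F'$ has the same dimension as $\chi_*\mathcal T$. Unitary maps chosen cube by cube are local. Hence $\mathcal Q\oplus\mathcal T\sim\chi_*(\mathcal Q\oplus\mathcal T)$, and the lemma follows from (4.1). $\square$

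Lemmas 7.1 and 7.2, with $\chi=\kappa^{-1}$, give $\mathcal H\sim(\kappa^{-1})_*\mathcal H$. Pushing forward by $\kappa$, we obtain $\kappa_*\mathcal H\sim\mathcal H$. By Proposition 2.3, $\mathcal F(\kappa)$ contains a unitary operator. This completes the proof of Theorem 6.1.
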